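# The isomorphism problem for groups of Fibonacci type: a proof of the Cavicchioli–O'Brien–Spaggiari conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible groups of Fibonacci type $G_n(m,k)$ up to isomorphism for each prime power $n$. This proves the 2008 conjecture of Cavicchioli, O'Brien and Spaggiari on the number $\sigma(n)$ of isomorphism classes. For arbitrary $n$ we solve the isomorphism problem for generic parameters and deduce that $\sigma(n)\sim\frac n2\prod_{p\mid n}(1+\frac1p)$.

## 1. Introduction

The groups of Fibonacci type, introduced by Johnson and Mawdesley [JM], are
$$G_n(m,k)=\langle x_i\ (i\in\mathbb Z_n)\mid x_ix_{i+m}=x_{i+k}\rangle .$$
They include the Fibonacci, Sieradski and Gilbert–Howie groups. Let $\sigma(n)$ be the number of isomorphism classes among the groups with $0<m<k<n$ and $\gcd(n,m,k)=1$.

### Previous results

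Bardakov and Vesnin [BV] found isomorphisms within the family and asked for the function $\sigma(n)$. Cavicchioli, O'Brien and Spaggiari [COS] found further isomorphisms and computed the classes for $n\le 27$, with a few unresolved cases. They conjectured that
$$\sigma(p^l)=\frac{p^l+p^{l-1}}2-1\quad(p\text{ an odd prime}),\qquad \sigma(2^l)=3\cdot2^{l-2}\quad(l\ge3).\tag{1}$$

The best result I know of is due to Mohamed and Williams [MW], who proved that the values in (1) are upper bounds. They also showed that equality would follow from a conjecture about abelianisations, together with positive answers to three questions about pairs of groups with the same abelianisation. The lower bound remained open.

### New results

Put $A=k$ and $B=k-m$, and write
$$G(n;A,B)=\langle x_i\ (i\in\mathbb Z_n)\mid x_ix_{i+A-B}=x_{i+A}\rangle .$$
Throughout, $A,B\in\mathbb Z_n$ and $\gcd(n,A,B)=1$. Call $(A,B)$ *admissible* if $A$, $B$ and $A-B$ are nonzero. Write $(A,B)\sim(A',B')$ if $(uA',uB')$ equals $(A,B)$ or $(B,A)$ for some unit $u\in\mathbb Z_n$.

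Equivalent pairs give isomorphic groups. Indeed, $x_i\mapsto x_{ui}$ multiplies the parameters by $u$, and $x_i\mapsto x_i^{-1}$ exchanges them. In particular, $\sigma(n)$ counts the groups with admissible parameters.

**Theorem A.** *Let $n$ be a prime power and let $(A,B)$ and $(A',B')$ be admissible. Then $G(n;A,B)\cong G(n;A',B')$ if and only if $(A,B)\sim(A',B')$. Consequently (1) holds.*

For any $n$, call $(n;A,B)$ *generic* if none of the following vanishes in $\mathbb Z_n$:
$$3A,\ 4A,\ 5A,\quad 3B,\ 4B,\ 5B,\quad A\pm2B,\quad 2A\pm B,\quad 2(A+B),\quad A^2-B^2.\tag{2}$$
Let $\psi(n)=n\prod_{p\mid n}(1+1/p)$. Let $s(n)$ be the number of square roots of $1$ in $\mathbb Z_n$, so that $s(n)=n^{o(1)}$.

**Theorem B.** *If $(n;A,B)$ and $(n';A',B')$ are generic, then $G(n;A,B)\cong G(n';A',B')$ if and only if $n=n'$ and $(A,B)\sim(A',B')$. For every $n\ge3$,*
$$\frac{\psi(n)-s(n)}2-20\ \le\ \sigma(n)\ \le\ \frac{\psi(n)+s(n)}2-2 .$$
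*In particular $\sigma(n)\sim\psi(n)/2$.*

We do not determine $\sigma(n)$ exactly for all composite $n$, and we do not address the abelianisation conjecture of [MW].

### Method

The approach has two points in common with Howie and Williams's study [HW] of 3-manifold groups and spines in this family. They decide a global question about the one-vertex presentation complex inside its cyclically symmetric vertex link, the Whitehead graph. They also use the fact that an aspherical balanced presentation has Euler characteristic $1$, which excludes manifold groups and leaves a short list of exceptional families.

We apply the second idea in one step. In our setting the Whitehead graph determines the isomorphisms that respect the shift $x_i\mapsto x_{i+1}$. Euler characteristic $1$ excludes surface groups, which allows us to prove that $\mathrm{Out}(G)$ is finite. It follows that the shift generates a self-normalising subgroup of a finite group, so that an arbitrary isomorphism can be adjusted to respect the shift. For prime powers this last step is a Sylow argument, familiar from the isomorphism problem for circulant graphs (compare [Ba]) and from cyclic branched covers of knots.

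## 2. Notation and quoted results

Let $G=G(n;A,B)$, let $\theta$ be its shift automorphism, and put
$$C=\langle t\mid t^n\rangle,\qquad E=G\rtimes C,\qquad tgt^{-1}=\theta(g).$$
For $y\in G$ write $y_i=\theta^i(y)$.

We use standard facts about CAT(0) and CAT($-1$) complexes from [BH, Part II]. These are the link condition, angle comparison, and the facts that local geodesics are geodesics and that finite groups of isometries fix a point. We also use the Flat Triangle Lemma: if one angle of a triangle in a CAT(0) space equals its Euclidean comparison angle, then the triangle spans an isometrically embedded Euclidean triangle.

Four further results are needed.

**(Q1)** (Chinyere–Williams [CW1, Theorem B].) If the presentation of $G(n;A,B)$ satisfies the small cancellation condition T(6), $n\ne8$ and $2(A+B)\ne0$, then the group is hyperbolic. Here T(6) means that the Whitehead graph has girth at least 6.

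**(Q2)** (Paulin, Rips; see [BF].) A one-ended hyperbolic group with infinite outer automorphism group splits over a two-ended subgroup.

**(Q3)** (Bowditch [Bo].) Among one-ended hyperbolic groups that are not virtually closed surface groups, splitting over a two-ended subgroup is a quasi-isometry invariant.

**(Q4)** (Vdovin [V].) Any two nilpotent self-normalising subgroups of a finite group are conjugate.

Result (Q4) depends on the classification of finite simple groups. It is used only for Theorem B.

## 3. Two geometric models

In each model $Y$ is the universal cover of a finite complex with fundamental group $G$. The shift acts on the finite complex and fixes a base vertex. Lifting it gives an isometric action of $E$ on $Y$ in which $C$ is the stabiliser of a vertex $v$.

We write $d$ for distance in $Y$ and $\delta$ for distance in the link of $v$. The angle between two directions at $v$ is $\min(\delta,\pi)$. The directions from $v$ to $x_iv$ and to $x_i^{-1}v$ are denoted $p_i$ and $q_i$.

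### 3.1 Type I

Say that $(n;A,B)$ has *type I* if $G$ is hyperbolic and
$$jA\ne0,\ \ jB\ne0\quad(1\le j\le5),\qquad A\pm B\ne0,\quad A\pm2B\ne0,\quad 2A\pm B\ne0.\tag{3}$$

Let $Y$ be the Cayley complex, built from Euclidean equilateral triangles of side 1. The link of $v$ is the Whitehead graph $\Gamma$. Its edges have length $\pi/3$ and are
$$p_ip_{i+A},\qquad q_iq_{i+B},\qquad q_ip_{i+A-B}.$$
Let $P$ and $Q$ be the subgraphs formed by the first and second kinds of edge. Edges of the third kind are called *spokes*, and they form a perfect matching.

A cycle without spokes has at least 6 edges by (3). A cycle with two spokes has $i\ge1$ edges in $P$ and $j\ge1$ edges in $Q$, where $iA\pm jB=0$, so $i+j\ge4$. Any other cycle has at least 8 edges. Thus $\Gamma$ has girth at least 6 and $Y$ is CAT(0).

There are no generic triples with $n=8$. Hence **generic triples have type I**, by (Q1).

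**Lemma 1.** *In type I, let $j\ne0$ and $\xi\in\Gamma$. Then $\delta(\xi,t^j\xi)\ge\pi/3$. Equality holds only if $\xi\in P$ and $j=\pm A$, or $\xi\in Q$ and $j=\pm B$.*

*Proof.* The element $t^j$ preserves $P$ and $Q$, and it preserves no vertex or edge. This proves the claim when $\xi$ is a vertex.

Let $\xi$ be interior to an edge $e$. If $e$ and $t^je$ are disjoint, then $\delta(\xi,t^j\xi)>\pi/3$. Otherwise $e\subset P$ and $j=\pm A$, or $e\subset Q$ and $j=\pm B$. In that case $t^j$ rotates the circle of $P$ or $Q$ containing $e$ by one edge, and the distance is $\pi/3$. ∎

### 3.2 Type II

Say that $(n;A,B)$ has *type II* if $A=1$, the additive order $\nu$ of $B$ is 4 or 5, and $n\ge4\nu$. These groups are known to be hyperbolic [CW2], but we need an explicit metric. Their Whitehead graphs have short cycles, so we modify the presentation complex.

In the hyperbolic plane take an equilateral triangle $U_0U_1U_2$ with small side $\ell$ and angle $\alpha$. Let $S$ be the interior point on the median from $U_2$ for which $\angle U_0SU_1=2\pi/\nu$. Put
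$$\kappa=\angle SU_0U_1,\qquad\gamma=\kappa+\alpha/2 .$$
As $\ell\to0$ we have $\alpha\to60^\circ$, while $\kappa\to45^\circ$ if $\nu=4$ and $\kappa\to54^\circ$ if $\nu=5$. We may therefore fix $\ell$ so that
$$2\kappa>\alpha,\qquad 16\alpha>2\pi,\qquad 2\gamma+4\alpha>2\pi,\qquad 4\gamma+2\alpha>2\pi.\tag{4}$$

Define a complex $K$ as follows. It has a base vertex $*$ and vertices $c_i$. Its edges are loops $x_i$ at $*$, edges $h_i$ from $*$ to $c_i$, and edges $e_i$ from $c_i$ to $*$. The subscripts of $x_i,h_i$ lie in $\mathbb Z_n$, and those of $c_i,e_i$ lie in $\mathbb Z_n/\langle B\rangle$. For each $i\in\mathbb Z_n$ attach two triangles:

* a copy of $U_0SU_2$, with $U_0S=h_i$, $SU_2=e_i$ and $U_0U_2=x_i$;
* a copy of $U_0U_1S$, with $U_0U_1=x_i$, $U_1S=h_{i+1-B}$ and $U_0S=h_{i+1}$.

Collapsing the tree $T=\bigcup e_i$ gives the relations $h_i=x_i$ and $x_ih_{i+1-B}=h_{i+1}$. Hence $\pi_1K=G$ and $\chi(K)=1$. Let $Y$ be the universal cover of $K$.

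The link of $c_i$ is a wheel. Its rim has $\nu$ edges of length $2\pi/\nu$, and its spokes have length $\pi-\pi/\nu$. Every cycle in it has length at least $2\pi$.

In the link of $*$, let $r_i$ be the direction of $h_i$ and $o_i$ the direction of $e_i$. The edges of this link are as follows.

| edge | $r_ip_i$ | $p_ir_{i+1}$ | $o_iq_i$ | $q_ir_{i+1-B}$ |
|---|---|---|---|---|
| length | $\alpha-\kappa$ | $\kappa$ | $\alpha/2$ | $\kappa$ |

So the link consists of a circle $R=r_0p_0r_1p_1\cdots$ of length $n\alpha$, together with disjoint trees centred at the $o_i$. Each tree has $\nu$ legs of length $\gamma$, and each $r_i$ is the foot of exactly one leg. Feet of the same tree are at least $(n/\nu)\alpha\ge4\alpha$ apart along $R$.

A cycle passing through no centre, exactly one centre, or at least two centres has length at least $n\alpha$, $2\gamma+4\alpha$, or $4\gamma+2\alpha$ respectively. By (4), $Y$ is CAT($-1$).

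**Lemma 2.** *In type II the following hold.*

*(a) If $j\notin\langle B\rangle$, then $\delta(\xi,t^j\xi)\ge\alpha$ for every direction $\xi$ at $v$.*

*(b) If $\delta(q_j,p_i)\le\alpha$, then $i=j+1-B$.*

*(c) If $1\ne g\in G$ and $d(v,gv)\le\ell$, then $g=x_i^{\pm1}$ for some $i$.*

*Proof.* (a) The element $t^j$ rotates $R$ by a nonzero multiple of $\alpha$, and a shortcut through a tree has length at least $2\gamma>\alpha$. This deals with $\xi\in R$. If $\xi$ lies in one of the trees, then $t^j\xi$ lies in a different one. A path between them traverses some arc $r_ip_ir_{i+1}$, which has length $\alpha$.

(b) A path from $q_j$ to $R$ through $o_j$ has length at least $\alpha/2+\gamma>\alpha$. In the other direction one reaches $r_{j+1-B}$. The next vertex is then either $p_{j+1-B}$, at total length $\alpha$, or $p_{j-B}$, at total length $2\kappa>\alpha$.

(c) Let $Z\subset Y$ be the Cayley graph, that is, the union of the lifts of the edges $x_i$. The components of $Y\setminus Z$ are the open stars of the lifts $c$ of the vertices $c_i$. We make two observations about the closed star of such a vertex $c$.

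First, two vertices of $Z$ in this star are either joined by an edge of $Z$, of length $\ell$, or are at distance greater than $\ell$. Indeed, suppose their directions at $c$ are not adjacent in the wheel. Then both vertices are at distance $|U_0S|$ from $c$, and the angle at $c$ exceeds $2\pi/\nu$. Comparison with $U_0SU_1$ gives the claim.

Second, let $w$ be a vertex of $Z$ in the star, and let $z$ lie on an edge $[w_1,w_2]$ of $Z$ in the star that does not contain $w$. We claim that $d(w,z)>\ell/2$. If not, then
$$2\ell\le d(w,w_1)+d(w,w_2)\le2d(w,z)+\ell\le2\ell .$$
So $z$ is interior to the edge, and the angles $\angle_z(w,w_1)$ and $\angle_z(w,w_2)$ both equal $\pi$. This is impossible, because at an interior point of an edge these two angles sum to $\pi$.

Now consider the geodesic $[v,gv]$. If it begins or ends along an edge of $Z$, then it equals that edge, since a geodesic running along an edge cannot leave it at an interior point. If its interior misses $Z$, the first observation applies.

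In the remaining case, let $z$ and $z'$ be its first and last interior points in $Z$. By uniqueness of geodesics, $z$ lies on no edge of $Z$ containing $v$, and $z'$ lies on none containing $gv$. The second observation gives $d(v,z)>\ell/2$ and $d(z',gv)>\ell/2$, contradicting $d(v,gv)\le\ell$. ∎

## 4. Finite subgroups and outer automorphisms

**Lemma 3.** *In types I and II the following hold.*

*(a) $G$ is a torsion-free non-elementary hyperbolic group, $\chi(G)=1$, and the $x_i$ are distinct.*

*(b) Every finite subgroup of $E$ is conjugate into $C$ by an element of $G$.*

*(c) The centraliser of $G$ in $E$ is trivial.*

*Proof.* (a) The quotient $Y/G$ is a finite aspherical complex of Euler characteristic 1. So $G$ is torsion-free and is not $\mathbb Z$. It is hyperbolic by assumption in type I, and because $Y$ is CAT($-1$) in type II. The edges $[v,x_iv]$ are geodesics with distinct initial directions, so the $x_i$ are distinct and $G\neq1$.

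(b) In type I, let $T$ be the vertex of $Y/G$. In both types, $C$ acts freely on $(Y/G)\setminus T$. The preimage of $T$ is the disjoint union of the trees $g\widetilde T$ for $g\in G$, where $v\in\widetilde T$. The stabiliser of $g\widetilde T$ in $E$ is $gCg^{-1}$.

A nontrivial finite subgroup of $E$ injects into $E/G$ and fixes a point of $Y$. That point must therefore lie in some $g\widetilde T$.

(c) By (a), $G$ has trivial centre. Its centraliser in $E$ is therefore a finite normal subgroup, and so lies in $C$ by (b). It is trivial because the $x_i$ are distinct. ∎

By (c) we may regard $E$ as a subgroup of $\mathrm{Aut}(G)$. Its image $\overline C$ in $\mathrm{Out}(G)$ is cyclic of order $n$.

**Lemma 4.** *Every action of $E$ on a tree has a fixed point.*

*Proof.* Let $w$ be a point fixed by the finite group $C$. Let $\mu_i$ be the midpoint of $[w,x_iw]$, and put $\mu_i'=x_i^{-1}\mu_i$. Then $t\mu_i=\mu_{i+1}$ and $t\mu_i'=\mu'_{i+1}$.

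The points $w$, $x_0w$ and $x_Aw=x_0x_{A-B}w$ form an equilateral triangle. In a tree, the midpoints of the three sides of such a triangle coincide, so
$$\mu_0=\mu_A=x_0\mu_{A-B}.$$
It follows that
$$\mu_0'=\mu_{A-B},\qquad \mu_A'=x_A^{-1}x_0\mu_{A-B}=\mu'_{A-B}.$$
Thus all the $\mu_i$ and $\mu_i'$ lie in one $C$-orbit, and both $t^A$ and $t^B$ fix this orbit pointwise. These two elements generate $C$, so the orbit is a single point. Since $\mu_0'=\mu_0$, this point is also fixed by $x_0$. ∎

**Proposition 5.** *In types I and II, $\mathrm{Out}(G)$ is finite.*

*Proof.* By Lemma 4 and Stallings' theorem, the infinite group $E$ is one-ended. Hence so is $G$. Every finite-index subgroup of $G$ has positive Euler characteristic, so neither $G$ nor $E$ is virtually a closed surface group.

If $\mathrm{Out}(G)$ were infinite, then $G$ would split over a two-ended subgroup by (Q2). So would $E$, by (Q3). This contradicts Lemma 4. ∎

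## 5. Isomorphisms that respect the shift

**Proposition 6.** *Let $G=G(n;A,B)$ have type I or II. Let $G'=G(n;A',B')$ be arbitrary, with generators $x_i'$ and shift $\theta'$. Suppose that $\varphi:G'\to G$ is an isomorphism with $\varphi\theta'\varphi^{-1}=\theta^u$ for some $u\in\mathbb Z_n$. Then, for some $j$, either*

* *$\varphi(x_0')=x_j$ and $(uA',uB')=(A,B)$, or*
* *$\varphi(x_0')=x_j^{-1}$ and $(uA',uB')=(B,A)$.*

*In particular $u$ is a unit and $(A',B')\sim(A,B)$.*

*Proof.* Put $y=\varphi(x_0')$, $a=uA'$ and $b=uB'$. Then $\langle a,b\rangle=\langle u\rangle$, the elements $y_{ui}$ generate $G$, and
$$y_0y_{a-b}=y_a.\tag{5}$$
In particular $y\ne1$, and so (5) forces $a\ne0$ and $b\ne0$. The element $y^{-1}$ satisfies (5) with $a$ and $b$ exchanged.

By (5), the triangle $\Delta$ with vertices $v,\ y_0v,\ y_av$ is equilateral, of side $L=d(v,yv)>0$. Let $\xi$ and $\eta$ be the directions from $v$ to $yv$ and to $y^{-1}v$. Translating each corner of $\Delta$ to $v$, we see that its angles are the following link distances, truncated at $\pi$:
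$$\delta(\xi,t^a\xi),\qquad\delta(\eta,t^{a-b}\xi),\qquad\delta(\eta,t^b\eta).\tag{6}$$
We first prove that $y=x_j^{\pm1}$ for some $j$.

**Type II.** Suppose that $a$ and $b$ both lie in $\langle B\rangle$. Then $\nu u=0$, so $G$ is a quotient of $G(\nu;A',B')$.

For $\nu=4,5$ every parameter pair is equivalent to $(1,0)$, $(1,1)$, $(1,2)$ or $(1,-1)$. The corresponding groups are the trivial group, $\mathbb Z_{2^\nu-1}$, the Fibonacci group $\mathbb Z_5$ or $\mathbb Z_{11}$, and the Sieradski group $SL(2,3)$ or $SL(2,5)$; see [JM] or [CW2, Section 2]. All are finite, which is a contradiction.

Replacing $y$ by $y^{-1}$ for this step if necessary, we may therefore assume $a\notin\langle B\rangle$. By Lemma 2(a), the angle of $\Delta$ at $v$ is at least $\alpha$. It is at most the angle of a hyperbolic equilateral triangle of side $L$, which is strictly decreasing in $L$. So $L\le\ell$, and Lemma 2(c) gives $y=x_j^{\pm1}$.

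**Type I.** By Lemma 1, the angle of $\Delta$ at $v$ is at least its comparison angle $\pi/3$. So $\Delta$ spans a flat triangle, and all three distances in (6) equal $\pi/3$. By Lemma 1 again, each of $\xi$ and $\eta$ lies in $P$ or $Q$.

*Step 1: one of $\xi,\eta$ lies in $P$ and the other in $Q$.* Otherwise Lemma 1 gives $b=\pm a$. Put $\tau=t^a$.

If $b=a$, then (5) reads $\tau y\tau^{-1}=y^2$. Hence $y^{2^n-1}=1$, contrary to Lemma 3(a).

If $b=-a$, put $w=y\tau^2$. Then (5) reads $w^2=\tau w\tau$, so $w^3=(\tau w)^2$ is central in $\langle w,\tau\rangle$. This group contains $G$, because $\langle a\rangle=\langle u\rangle$. Lemma 3(c) gives $w^3=(\tau w)^2=1$, and projecting to $C$ gives $\tau^6=1$. So $\langle w,\tau\rangle$ is a quotient of the virtually abelian $(2,3,6)$ triangle group, again contrary to Lemma 3(a).

*Step 2: $\varphi$ induces an isomorphism of Whitehead graphs.* By Step 1 and Lemma 1, the pair $(a,b)$ agrees with $(A,B)$ up to order and signs. Hence $u$ is a unit. After relabelling generators, we may take $G'=G(n;a,b)$ and $\varphi(x_i')=y_i$.

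Conditions (3) are invariant under changes of order and signs, and $G'\cong G$ is hyperbolic. So $G'$ also has type I. Denote its model by $Y',v',\Gamma'$.

A point of $P$ and a point of $Q$ are at distance $\pi/3$ only if they are the ends of a spoke. Hence $\xi$ and $\eta$ are vertices, and
$$p_i'\mapsto t^i\xi,\qquad q_i'\mapsto t^i\eta$$
is a bijection from the vertices of $\Gamma'$ to those of $\Gamma$. It takes edges to edges, because the distances in (6) equal $\pi/3$. Both graphs are simple with $3n$ edges, so it is an isomorphism.

*Step 3: $[v,yv]$ is an edge path.* It starts along an edge, because $\xi$ is a vertex. Suppose that it arrives along an edge at a vertex $z\ne yv$. The directions at $z$ pointing into the flat triangle form a geodesic arc of length $\pi$ in the link of $z$. This arc joins the backward and forward directions of $[v,yv]$. It starts at a vertex and has the length of three edges, so it ends at a vertex. Thus $[v,yv]$ continues along an edge. In particular $L$ is a positive integer.

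*Step 4: $L=1$.* Apply Steps 1–3 to $\varphi^{-1}:G\to G'$. They show that $L'=d(v',\varphi^{-1}(x_0)v')$ is a positive integer. They also give an isomorphism $\Gamma\to\Gamma'$ that takes the direction of $x_i^{\pm1}v$ to the direction of $\varphi^{-1}(x_i)^{\pm1}v'$.

The geodesic $[v,yv]$ spells a word of length $L$ in the $x_i^{\pm1}$. Apply $\varphi^{-1}$ letter by letter. This gives a path in $Y'$ from $v'$ to $x_0'v'$ made of $L$ geodesic segments, each of length $L'$. The isomorphism of links preserves the angle $\pi$ at each junction, so the path is a geodesic. Therefore $LL'=d(v',x_0'v')=1$. Hence $L=1$ and $y=x_j^{\pm1}$.

**Conclusion in both types.** Suppose that $y=x_j$. By angle comparison, the middle distance in (6), namely $\delta(q_j,p_{j+a-b})$, is at most $\pi/3$ in type I and at most $\alpha$ in type II. The description of the spokes in type I, or Lemma 2(b) in type II, gives $a-b=A-B$. Then (5) gives
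$$x_{j+a}=x_jx_{j+A-B}=x_{j+A}.$$
So $a=A$ and $b=B$. If $y=x_j^{-1}$, the same argument applied to $y^{-1}$ gives $(b,a)=(A,B)$. ∎

## 6. Arbitrary isomorphisms

Call a triple *rigid* if it has type I or II and $A^2\ne B^2$. Generic triples are rigid. So are all triples of type II, since there $A=1$ and $B$ is not a unit.

**Proposition 7.** *For a rigid triple, $\overline C$ is self-normalising in the finite group $\mathrm{Out}(G)$.*

*Proof.* Suppose that the class of $\varphi\in\mathrm{Aut}(G)$ normalises $\overline C$. Then $\varphi C\varphi^{-1}$ is a finite subgroup of $E$. By Lemma 3(b), after composing $\varphi$ with an inner automorphism we have $\varphi\theta\varphi^{-1}=\theta^u$.

Apply Proposition 6 with $G'=G$. The alternative $(uA,uB)=(B,A)$ would give $A^2=uAB=B^2$. So $(uA,uB)=(A,B)$, which forces $u=1$, and $\varphi(x_0)=x_j$. Hence $\varphi=\theta^j$. ∎

**Proposition 8.** *Let $(n;A,B)$ be rigid, and suppose that $G(n';A',B')\cong G(n;A,B)$. Assume that either*

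*(i) $n'=n$ is a prime power, or*

*(ii) $(n';A',B')$ is also rigid.*

*Then $n'=n$ and $(A',B')\sim(A,B)$.*

*Proof.* Let $\varphi:G'\to G$ be an isomorphism. Let $D\le\mathrm{Out}(G)$ be generated by the class of $\varphi\theta'\varphi^{-1}$.

In case (i), write $n=p^l$. A proper subgroup of a finite $p$-group is properly contained in its normaliser. So Proposition 7 shows that $\overline C$ is a Sylow $p$-subgroup of $\mathrm{Out}(G)$. The $p$-group $D$ is therefore conjugate into $\overline C$.

In case (ii), $D$ and $\overline C$ are self-normalising cyclic subgroups of orders $n'$ and $n$. They are conjugate by (Q4), and so $n'=n$.

In either case, after composing $\varphi$ with an automorphism of $G$, we have $\varphi\theta'\varphi^{-1}\in E$. This element has finite order, so by Lemma 3(b) we may arrange that it equals some $\theta^u$. Proposition 6 now applies. ∎

## 7. Proof of Theorem B

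The first assertion follows from Proposition 8(ii).

Parameter pairs modulo units are the $\psi(n)$ points of the projective line $\mathbb P^1(\mathbb Z_n)$. Exchanging $A$ and $B$ fixes exactly the points with $A^2=B^2$. These are the $s(n)$ points $[1:\rho]$ with $\rho^2=1$. The inadmissible points $[1:0]$, $[0:1]$ and $[1:1]$ make up two equivalence classes. So the number of equivalence classes of admissible pairs is
$$\frac{\psi(n)+s(n)}2-2.\tag{7}$$
This proves the upper bound.

For the lower bound, consider an equation $iA+jB=0$ with $\gcd(i,j)=c$. A change of coordinates in $SL_2(\mathbb Z)$ turns it into $cA=0$. Put $e=\gcd(c,n)$. The solutions form one fibre of the reduction map $\mathbb P^1(\mathbb Z_n)\to\mathbb P^1(\mathbb Z_{n/e})$. All fibres have the same size, because $SL_2(\mathbb Z)$ acts transitively. So the number of solutions is
$$\psi(n)/\psi(n/e)\le\psi(e)\le\psi(c).$$

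The linear expressions in (2) therefore exclude at most $2(4+6+6)+4+3=39$ points. At least $\psi(n)-s(n)-39$ points are generic, and each isomorphism class contains at most two of them. This proves the lower bound. ∎

## 8. Proof of Theorem A

Let $n=p^l$. One of $A,B$ is a unit, so every admissible pair is equivalent to some $(1,\rho)$ with $\rho\ne0,1$. Call an equivalence class *exceptional* if it contains no rigid pair. By Proposition 8(i), it suffices to show that distinct exceptional classes give non-isomorphic groups. We show that their abelianisations have different orders.

### The exceptional classes

If $(n;1,\rho)$ is not generic, then one of the following holds:

* $n\le5$;
* $\rho$ has additive order 2, 3, 4 or 5;
* $\rho=\pm2$ or $2\rho=\pm1$;
* $2(1+\rho)=0$ or $\rho^2=1$.

Orders 4 and 5 give type II unless $n\in\{4,5,8\}$. If $2\rho=\pm1$, then $(1,\rho)\sim(1,\pm2)$. The last condition gives $\rho=-1$, or $p=2$ and $\rho=n/2\pm1$. So every exceptional class is represented in the list
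$$\rho=-1,\ 2,\ -2;\qquad \rho=\pm\tfrac n3\ \ (p=3);\qquad \rho=\tfrac n2,\ \tfrac n2\pm1\ \ (p=2).$$
For $n=3,4,5,8$ one checks directly that this list covers every admissible class. There is no admissible class for $n=2$, and there is only one for $n=3$.

### Orders of the abelianisations

The relation matrix is circulant, so the abelianisation of $G(n;1,\rho)$ has order
$$h(\rho)=\prod_{\zeta^n=1}|\zeta+\zeta^\rho-1|$$
whenever this product is nonzero. We evaluate it using the identity $\prod_{\zeta^N=\omega}|z-\zeta|=|z^N-\omega|$. Let $L_j$ denote the Lucas numbers.

**The cases $\rho=-1$ and $\rho=2$.** Factoring $z^2-z+1$ and $z^2+z-1$ gives
$$h(-1)=2-2\cos(n\pi/3)\le4,\qquad h(2)=L_n-1-(-1)^n .$$
In particular $h(2)>1.6^n$ for $n\ge11$.

**The case $\rho=-2$.** The roots of $z^3-z+1$ are $-\lambda,\mu,\bar\mu$, where $1.324<\lambda<1.325$ and $|\mu|^2=1/\lambda$. Thus
$$h(-2)=|1-(-\lambda)^n|\,|1-\mu^n|^2,$$
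and so
$$(1-\lambda^{-n})(1-\lambda^{-n/2})^2\le\frac{h(-2)}{\lambda^n}\le(1+\lambda^{-n})(1+\lambda^{-n/2})^2 .$$
The ratio lies in $(0.5,\,2)$ for $n\ge11$, and in $(0.95,\,1.05)$ for $n\ge27$.

**The case $p=3$, $n=3N\ge9$.** Let $\omega=e^{2\pi i/3}$. Grouping the factors by the value of $\zeta^N$ gives $h(\pm N)=|(1-\omega^{\pm1})^N-\omega|^2$. Since $N$ is an odd multiple of 3, the numbers $(1-\omega^{\pm1})^N$ are $i\,3^{N/2}$ and $-i\,3^{N/2}$ in some order. Hence
$$\{h(N),\,h(-N)\}=\{3^N+1-3^{(N+1)/2},\ \ 3^N+1+3^{(N+1)/2}\}.$$

**The case $p=2$, $n=2N\ge8$.** Separating the factors with $\zeta^N=1$ from those with $\zeta^N=-1$ gives
$$h(N)=2^N+1,\qquad h(N+1)=2^N-1,\qquad h(N-1)=3(L_N+2).$$

### Comparison of the orders

If $p\ge5$ and $n\ge11$, then
$$h(-1)=1<h(-2)<2\lambda^n<1.6^n<h(2).$$

If $p=3$ and $n\ge27$, then $h(n/3)\ne h(-n/3)$ and
$$h(-1)=4<h(-2)<1.05\lambda^n<h(\pm n/3)<1.6^n<h(2).$$

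If $p=2$ and $n\ge32$, then $h(\frac n2-1)<3.01\cdot1.273^n<0.95\lambda^n$ and $1.05\lambda^n<2^{n/2}-1$. Therefore
$$h(-1)<h(\tfrac n2-1)<h(-2)<h(\tfrac n2+1)<h(\tfrac n2)<h(2).$$

The remaining values of $n$ are covered by the following table, which has one entry for each exceptional class.

| $n$ | $h(-1)$ | $h(2)$ | $h(-2)$ | other classes |
|---|---|---|---|---|
| 4 | 3 | 5 | same class as $\rho=2$ | |
| 5 | 1 | 11 | same class as $\rho=2$ | |
| 7 | 1 | 29 | 8 | |
| 8 | 3 | 45 | 5 | 15, 17, 27 |
| 9 | 4 | 76 | 7 | 19, 37 |
| 16 | 3 | 2205 | 85 | 147, 255, 257 |

In every case, distinct exceptional classes have abelianisations of distinct orders. This completes the classification.

It follows that $\sigma(n)$ equals the number (7). We have $\psi(p^l)=p^l+p^{l-1}$. Also $s(p^l)=2$ for odd $p$, and $s(2^l)=4$ for $l\ge3$. Substituting these values gives (1). ∎
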